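\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pj}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\Fol}{\mathsf{Fol}_d(\mathbb P^n)}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\title[The Poincar\'e problem on irreducible components]{Doubly exponential growth in the Poincar\'e problem for components of the space of foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\ge3$ and every large $d$, we construct an irreducible component of the space of codimension one foliations of degree $d$ on $\Pj^n$ whose general element is algebraically integrable, with general leaf of degree at least $2^{2^{cd}}$. We also construct components whose general element has a first integral with about $d/7$ non-reduced fibers. Both results rest on a stability theorem for logarithmic $1$-forms with codimension one zeros.
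\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the irreducible components of $\Fol$, the space of codimension one foliations of degree $d$ on $\Pj^n$, $n\ge 3$, whose general element has a rational first integral. We call them \emph{integrable components}.

\subsection{The Poincar\'e problem on integrable components}
The degree of a rational first integral is not bounded by the degree of the foliation. Lins Neto showed that it does not help to fix the analytic types of the singularities \cite{LN}. Recently Huang, Liu, and Zhang proved that algebraic integrability of a given plane foliation over $\overline\Q$ is decidable \cite{HLZ}.

For general elements of integrable components a bound does exist, because $\Fol$ has finitely many components. Write $\delta(d,n)$ for the largest degree of the general leaf of such a foliation. Write $\nu(d,n)$ for the largest number of non-reduced fibers of its first integral, taken with irreducible general fiber. Da Costa, Lizarbe, and Pereira showed that $\delta(3,3)\ge21$ and $\nu(3,3)\ge 3$, and asked for bounds on both functions \cite[Problem 3]{CLP}.

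\subsection{Degree of the general leaf}
On the rational components of \cite{GL,CPV} the general leaf has degree at most $(d+2)^2/4$. The growth is polynomial in all earlier families of integrable components that we know of. Our main result shows that $\delta(d,n)$ is not even bounded by the exponential of a polynomial in $d$.

\begin{THM}\label{A}
There are constants $c>0$ and $d_0$ such that
\[
\delta(d,n)\ge 2^{2^{cd}}\qquad\text{for all } n\ge3 \text{ and } d\ge d_0 .
\]
This bound is attained or exceeded on an integrable component whose general element has only Kupka singularities outside a set of codimension three.
\end{THM}

A singular point is Kupka if $d\omega\neq0$ there, for a local form $\omega$ defining the foliation. We do not obtain an explicit upper bound for $\delta(d,n)$, so that side of the problem is not settled here.

\subsection{Non-reduced fibers}
For the second function we have bounds on both sides.

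\begin{THM}\label{B}
For all $n\ge3$ and $d\ge1$,
\[
4\left\lfloor \frac{d+1}{28}\right\rfloor\le \nu(d,n)\le \frac{d(d+1)}2+3 .
\]
\end{THM}

The content is the lower bound. The upper bound is an application of the classical Darboux--Jouanolou argument.

\subsection{Logarithmic forms with codimension one zeros}
Calvo-Andrade proved that general logarithmic foliations remain logarithmic under deformation \cite{Ca}; see also \cite{CGM}. Their defining forms have no codimension one zeros. Two components of $\mathsf{Fol}_3(\Pj^3)$ whose defining forms do have such zeros were found in \cite{CLP} by computer calculation of tangent spaces. We prove a general criterion. The term \emph{admissible} is defined in Subsection \ref{SS:adm}.

\begin{THM}\label{C}
Let $\Phi=\prod f_i^{\lambda_i}$ be admissible. Along any holomorphic arc in $\Fol$ starting at the foliation defined by $d\Phi/\Phi$, the nearby foliations are defined by logarithmic forms whose poles, residues, and zero divisor are close to those of $d\Phi/\Phi$.
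\end{THM}

The persistence of the zero divisor imposes equations on the residues. The key to Theorem \ref{A} is that these equations can be non-linear. We make them include the recursion
\begin{equation}\label{E:rec}
r_0=\frac23,\qquad r_{j+1}=\frac{7r_j(1+r_j)}{6(1+r_j+r_j^2)} .
\end{equation}
Each step adds a bounded amount to $d$ and roughly squares the denominator.

The proof of Theorem \ref{C} uses relative exactness order by order, a method that goes back to Ilyashenko \cite{Il} and Fran\c coise \cite{Fr}. Forcing doubly exponential numbers by repeated squaring is familiar from point configurations \cite{GPS}.

\subsection{Organization of the paper}
Section \ref{S:log} defines admissible functions and gives a way to produce them. Section \ref{S:def} treats their deformations. Section \ref{S:res}, which is elementary, builds the system of residues, and Section \ref{S:fol} realizes it by a foliation. Section \ref{S:proofs} completes the proofs and states two problems.

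\section{Logarithmic $1$-forms with codimension one zeros}\label{S:log}

\subsection{Setup}\label{SS:setup}
Let $f_1,\dots,f_k$ be pairwise non-proportional irreducible homogeneous polynomials on $\C^{n+1}$. Let $\lambda_1,\dots,\lambda_k$ be distinct integers with
\begin{equation}\label{E:lambda}
\gcd(\lambda_1,\dots,\lambda_k)=1,\qquad |\lambda_i|\ge2,\qquad \sum\lambda_i\deg f_i=0 .
\end{equation}
Set $\Phi=\prod f_i^{\lambda_i}$, $\eta=d\Phi/\Phi$, $P=\prod f_i$, $D_i=\{f_i=0\}$, and $D=\sum D_i$. Write
\[
P\eta=Z\omega,
\]
where $Z$ is a polynomial and $\omega$ has no codimension one zeros. Then $P$ and $Z$ are coprime, and $\omega$ defines a foliation $\F$ of degree $d=\deg P-\deg Z-2$.

The irreducible components $H$ of $\{Z=0\}$ are the \emph{zero components}. They are the multiple components of the fibers of $\Phi$ over $\C^*$, and $H$ has multiplicity $1+\ord_HZ$ in its fiber. We put $U=\Pj^n\setminus\{PZ=0\}$.

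\subsection{Nodes}
A \emph{node} is a point near which $\F$ is defined by $qy\,dx-px\,dy$, for local coordinates $(x,y,z_1,\dots,z_{n-2})$ and coprime positive integers $p,q$. We write $X=px\partial_x+qy\partial_y$, and $\wt$ for the order with respect to the weights $(p,q)$.

At a node, invariant hypersurfaces are defined by quasi-homogeneous polynomials in $x,y$. Meromorphic first integrals are rational functions of $\tau=y^p/x^q$. In particular every fiber of $\Phi$ passes through the node. The orbits in $U$ of the circle action $(e^{ip\theta}x,e^{iq\theta}y,z)$ are the \emph{cycles} of the node. Each of them lies in a fiber of $\Phi$.

\begin{lemma}\label{L:node}
Consider a two-dimensional disc through a point of $D$, not contained in $\{PZ=0\}$. Suppose that, for some coordinates $(x,y)$ on it and coprime weights $(p,q)$, the initial forms of the $f_i$ are pairwise coprime and
\[
\sum\lambda_i\wt (f_i)=0,\qquad \wt (P)-\wt (Z)=p+q .
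\]
Then the point is a node.
\end{lemma}
\begin{proof}
The initial form of $P\eta$ has weight $\wt (P)$ and is annihilated by $X$. Hence the initial form of $\omega$ has weight $p+q$ and is a constant multiple of $qy\,dx-px\,dy$. The point is therefore Kupka, and by \cite{Ku} the foliation is locally the pull-back of a plane singularity with eigenvalues $p,q$. By the Poincar\'e--Dulac theorem this singularity is linearizable, since the non-linear normal forms have no meromorphic first integral.
\end{proof}

\subsection{Admissible functions}\label{SS:adm}
We call $\Phi$ \emph{admissible} if it is as in Subsection \ref{SS:setup} and the following conditions hold.
\begin{itemize}
\item[(H1)] The general fiber of $\Phi|_U$ is irreducible, and its first rational homology group injects into $H_1(U,\Q)$.
\item[(H2)] Any two of the $D_i$ meet transversely at some point lying on no other component of $\{PZ=0\}$.
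\item[(H3)] Every zero component $H$ meets the closure of $U\cap\Phi^{-1}(\Phi(H))$ at some point lying on no other component of $\{PZ=0\}$.
\item[(H4)] The general point of each component of $\{P=Z=0\}$ is a node. Every zero component contains a node lying on no other zero component.
\end{itemize}

\begin{lemma}\label{L:irr}
If $\Phi$ is admissible, then every non-empty fiber of $\Phi|_U$ is irreducible.
\end{lemma}
\begin{proof}
Let $\{h=0\}$ be the closure of a component of such a fiber, and set $\psi=h^{\deg f_1}/f_1^{\deg h}$. This function is a unit on the general fiber. The classes of units on $U$ span $H^1(U,\Q)$. So (H1) gives an integer $m\ge1$ and a unit $M$ on $U$ such that $d\log(\psi^m/M)$ has no periods on the general fiber.

It follows that $\psi^m/M$ has no zeros or poles on a smooth compactification of that fiber, and is constant on it. Thus $\psi^m/M$ is a rational function of $\Phi$, and $U\cap\{h=0\}$ is a whole fiber.
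\end{proof}

\subsection{A source of examples}

\begin{prop}\label{P:gen}
Let $n\ge3$, and let $W$ be a non-empty product of linear forms, each with multiplicity at least two. Let $h_1,\dots,h_k$ be homogeneous polynomials prime to $W$, of degrees greater than $\deg W$. Let the $\lambda_i$ be distinct integers satisfying \eqref{E:lambda} for these degrees. Suppose that, at the general point of each component of $\{W=0\}$, the function $\prod h_i^{\lambda_i}$ is constant modulo $W$.

Set $f_i=h_i+Wg_i$, with $g_i$ general of degree $\deg h_i-\deg W$. Then the $f_i$ are irreducible, $Z=W/W_{\rm red}$, and \textup{(H1)--(H3)} hold. Outside $\{P=Z=0\}$, the non-Kupka singularities have codimension at least three.
\end{prop}
\begin{proof}
View $V=\{W\ne0\}$ as an open subset of $\C^n$. The $1$-jets of the $g_i$ at any given point are arbitrary. By Bertini's theorems the $D_i$ are irreducible, they meet pairwise in $V$, and $D\cap V$ has simple normal crossings. For the same reason $\eta$ has finitely many zeros in $V\setminus D$. Hence (H2) holds. The general crossing points are Kupka, because the $\lambda_i$ are distinct.

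Let $H$ be a component of $\{W=0\}$, of multiplicity $\mu$. Let $H^\circ\subset H$ be the complement of the other components of $\{PW=0\}$. Along $H^\circ$,
\[
\frac{\Phi}{\Phi(H)}-1=W\Big(\psi+\sum\lambda_i\frac{g_i}{h_i}\Big)+O(W^2),
\]
with $\psi$ independent of the $g_i$. Since the $1$-jet of $g_1$ is arbitrary, the expression in parentheses has a non-empty smooth zero divisor on $H^\circ$. This gives $\ord_HZ=\mu-1$ and (H3). Along that divisor $\F$ has a first integral $x^\mu y$, so these points are Kupka.

For (H1), write $g_i=g_i'+g_i''$ on $\C^n$, where $g_i''$ is the part of degree at most one. Fix the $g_i'$ and $s\in\C^*$. Set $w_i=h_i(x)+W(x)(g_i'(x)+y_i)$ and
\[
Y=\Big\{(x,y)\in V\times\C^k \ \Big|\ w_1\cdots w_k\ne0,\ \prod w_i^{\lambda_i}=s\Big\}\simeq V\times(\C^*)^{k-1}.
\]
The group $H^1(Y,\C)$ is spanned by the forms $d\log w_i$ and by classes from $V$.

The fiber $U\cap\Phi^{-1}(s)$ is the section of $Y$ by the general affine subspace $y_i=g_i''(x)$, and it has dimension $n-1\ge2$. A general linear section of dimension at least two of a smooth connected quasi-projective variety is connected and has the same fundamental group \cite[II.1.2]{GM}. So the fiber is irreducible, and its $H^1$ is spanned by classes from $U$. This property is constructible in $(g_1,\dots,g_k,s)$, and (H1) follows.
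\end{proof}

\section{Deformations}\label{S:def}

In this section $\Phi$ is admissible.

\subsection{Relative exactness}

\begin{lemma}\label{L:exact}
Let $\Theta$ be a rational $2$-form with polar divisor at most $2D$. Suppose that $\Theta$ is exact on $\Pj^n\setminus D$ and that $\eta\wedge\Theta=0$. Then $\Theta=dg\wedge\eta$ for a rational function $g$ whose poles are components of fibers of $\Phi$.
\end{lemma}
\begin{proof}
Over a small enough Zariski open set $B\subset\C^*$, the map $\Phi|_U$ is a smooth affine morphism whose fibers are as in (H1). There we can write $\Theta=\eta\wedge\beta$ with $\beta$ regular. Since $\eta\wedge d\beta=0$, the form $\beta$ is closed on the fibers.

We first show that $\beta$ has period zero on the cycles of any node. Work on the disc $z=0$. The general cycles of the node are homologous in $U$. By (H1), the period of $\beta/2\pi i$ on them depends only on the value of $\Phi$. Call it $\kappa(\Phi)$. Averaging the identity $i_X\Theta=-\beta(X)\eta$ over the circle action gives
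\begin{equation}\label{E:av}
i_X\overline\Theta=-\kappa(\Phi)\,\eta,
\end{equation}
where $\overline\Theta$ denotes the average of $\Theta$. The left-hand side is meromorphic, with polar divisor at most $2D$. So $\kappa(\Phi)$ is a rational function of $\tau$, and $\kappa$ is rational.

Every fiber of $\Phi$ passes through the node. A pole of $\kappa$ at $s\in\C^*$ would give \eqref{E:av} a pole outside $D$, because $d\Phi/(\Phi-s)$ has a pole on each component of the fiber over $s$. A pole of $\kappa$ at $0$ or $\infty$ would give a pole of order at least $|\lambda_i|+1\ge3$ on some $D_i$. Hence $\kappa$ is constant.

Take a small loop around a branch of some $D_i$ at the node, and let $T$ be the torus it sweeps out under the circle action. Exactness and \eqref{E:av} give
\[
0=\int_T\Theta=\int_T\overline\Theta=\pm(2\pi i)^2\lambda_i\kappa ,
\]
so $\kappa=0$.

Now $H_1(U,\Q)$ is spanned by the meridians $\gamma_i$ of the $D_i$ and the meridians $\gamma_H$ of the zero components. If $\lambda_i>0>\lambda_j$, the point given by (H2) is a node, and its cycles are non-zero multiples of $\lambda_i\gamma_j-\lambda_j\gamma_i$. The node on $H$ given by (H4) has cycles homologous to a positive multiple of $\gamma_H$ plus a combination of the $\gamma_i$. Together these classes span the kernel of $\Phi_*:H_1(U,\Q)\to H_1(\C^*,\Q)$. By (H1), they span the first homology group of the general fiber.

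Thus $\beta$ has no periods on the general fiber. After shrinking $B$, relative algebraic de Rham cohomology is a vector bundle whose fibers are the complex cohomology groups of the fibers \cite{De}. So $\beta=-dg+h\eta$, with $g$ and $h$ regular on $U\cap\Phi^{-1}(B)$.
\end{proof}

\subsection{Control of the poles}

\begin{lemma}\label{L:poles}
In Lemma \ref{L:exact} one can take $g=G/(PZ)$ with $G$ a polynomial.
\end{lemma}
\begin{proof}
We are free to subtract rational functions of $\Phi$ from $g$, and we treat one fiber at a time. Let $\sigma=\Phi-s$ for the fiber over $s\in\C$, and $\sigma=1/\Phi$ for $s=\infty$.

Let $V$ be a component of this fiber, of multiplicity $\mu$. Call $V$ \emph{bad} if $g$ has a pole of order $e>\ord_V(PZ)$ on it. In that case
\[
\frac{dg}{g}\wedge\frac{d\sigma}{\sigma}=
\begin{cases}\Phi\Theta/(g\sigma)&\text{if } s\in\C^*,\\ \pm\Theta/g&\text{if } s\in\{0,\infty\}\end{cases}
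\]
has no pole on $V$. Its residue vanishes, which means that
\begin{equation}\label{E:tame}
g^\mu\sigma^e \text{ restricts to a non-zero constant on } V .
\end{equation}

Let $s\in\C^*$. By Lemma \ref{L:irr}, at most one component $V_s$ of the fiber is not a zero component, and it has $\mu=1$. By \eqref{E:tame} we can subtract a polynomial in $1/\sigma$ to make $g$ regular along $V_s$. Suppose that a zero component $H$ of this fiber is still bad. Near the point given by (H3), the function $g^\mu\sigma^e$ is holomorphic and vanishes on $V_s$. This contradicts \eqref{E:tame}.

Let $s=0$; the case $s=\infty$ is symmetric. Suppose that $D_i$ is bad. At its crossing with $D_j$ given by (H2), write $\Phi=x^{\lambda_i}y^{\lambda_j}$. Then \eqref{E:tame} gives
\[
\lambda_i\ord_y\big((x^eg)|_{x=0}\big)=-e\lambda_j .
\]
This holds for all $j\ne i$, so $e=m\lambda_i$ for an integer $m\ge1$, by \eqref{E:lambda}. There are two consequences. First, $g\Phi^m$ is constant on $D_i$, so subtracting a multiple of $\Phi^{-m}$ lowers $e$. Second, $g$ has a pole of order at least $m\lambda_j\ge2$ on every other component $D_j$ of the fiber, so all components are bad. By the first consequence we can arrange that one component is not bad. By the second, none is then bad.
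\end{proof}

\subsection{Persistence of poles and zeros}
The next statement is the precise form of Theorem \ref{C}.

\begin{thm}\label{T:stab}
Let $\omega_t\in H^0(\Pj^n,\Omega^1_{\Pj^n}(d+2))$ be a holomorphic family of integrable forms with $\omega_0=\omega$. For small $t$ there are homogeneous polynomials $f_{i,t},Z_t$ and numbers $\lambda_{i,t}$, tending to $f_i,Z,\lambda_i$ as $t\to0$, such that
\begin{equation}\label{E:log}
\eta_t:=\sum\lambda_{i,t}\frac{df_{i,t}}{f_{i,t}}=\frac{Z_t\,\omega_t}{\prod f_{i,t}} .
\end{equation}
\end{thm}
\begin{proof}
We first construct formal deformations $P_t,Z_t$ of $P,Z$, of the same degrees, for which $\xi_t=Z_t\omega_t/P_t$ is closed. Suppose that $d\xi_t\equiv t^j\Theta$ modulo $t^{j+1}$, with $j\ge1$.

The coefficients of $\xi_t$ are regular outside $D$, so $\Theta$ is exact there. As $P_t^2d\xi_t$ is polynomial, so is $P^2\Theta$. Integrability gives $\eta\wedge\Theta=0$. By Lemma \ref{L:poles}, we have $\Theta=dg\wedge\eta$ with $g=G/(PZ)$.

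We claim that $G$ lies in the ideal $(P,Z)$. This ideal has no embedded primes, so by (H4) it is enough to check this at nodes. There $P$ and $Z$ are, up to units, quasi-homogeneous polynomials in $x,y$, and it is enough to work on the discs where $z$ is constant.

On such a disc $\eta$ is a rational form in $\tau$. Absorbing fixed units, we may therefore assume that $P,Z$ are quasi-homogeneous and that $\omega_t=i_{X_t}(dx\wedge dy)$ with $X_0=X$. Put $w=\wt (P)+\wt (Z)$. The coefficient of $dx\wedge dy$ in $P_t^2d\xi_t$ is
\[
P_tX_t(Z_t)-Z_tX_t(P_t)+P_tZ_t\operatorname{div}X_t\equiv t^j\big(X(G)-wG\big)\mod t^{j+1}.
\]
The left-hand side lies in $(P_t,Z_t)$. Since $P,Z$ are coprime, $t$ is not a zero divisor modulo this ideal. Hence $X(G)-wG\in(P,Z)$. The graded algebra $\C\{x,y\}/(P,Z)$ has top weight $w-p-q$, so $X-w$ is invertible on it. The claim follows.

Write $G=ZP'-PZ'$. Replacing $P_t,Z_t$ by $P_t+t^jP'$, $Z_t+t^jZ'$ adds $-t^jg\eta$ to $\xi_t$ modulo $t^{j+1}$. This cancels $\Theta$ and completes the induction.

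By Artin's theorem \cite{Ar}, a system of analytic equations with a formal solution has a convergent solution with the same constant term. So we may take $P_t,Z_t$ holomorphic in $t$. For small $t$ the polynomial $P_t$ is reduced, and the closed form $\xi_t$ is therefore logarithmic.

Near a general point of $D_i$ the residue of $\xi_t$ is close to $\lambda_i$. The $\lambda_i$ are distinct, so each irreducible factor of $P_t$ is close to exactly one $f_i$. This gives \eqref{E:log}.
\end{proof}

\begin{cor}\label{C:lin}
At a node on $\{Z=0\}$, let $m_i$ be the intersection multiplicity of $f_i$ and $Z$ on the disc $z=0$. Then $\sum m_i\lambda_{i,t}=0$.
\end{cor}
\begin{proof}
Cut the curve $\{Z_t=0\}$, counted with multiplicities, by a small fixed sphere in the disc. The integral of $df_{i,t}/f_{i,t}$ over this $1$-cycle is $2\pi i\,m_i$, while $\eta_t$ vanishes on it.
\end{proof}

\subsection{Synthesis}
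Say that $\Phi$ has \emph{rigid residues} if, in Theorem \ref{T:stab}, the vector $(\lambda_{i,t})$ is always proportional to $(\lambda_i)$ for small $t$.

\begin{prop}\label{P:comp}
Let $\Phi$ be admissible with rigid residues, and suppose that it takes $m$ distinct values on the zero components. Then every component $\Sigma$ of $\Fol$ containing $\F$ is integrable. For its general element, the general leaf has degree $\delta=\sum_{\lambda_i>0}\lambda_i\deg f_i$, and there are at least $m+2$ non-reduced fibers.
\end{prop}
\begin{proof}
Along any arc starting at $\F$, the function $\Phi_t=\prod f_{i,t}^{\lambda_i}$ is a first integral of degree $\delta$. Its general fiber is irreducible, because irreducibility of a polynomial is an open condition. The fibers over $0$ and $\infty$ are non-reduced. So are the fibers containing components of $\{Z_t=0\}$, and by continuity there are at least $m$ of them.

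The foliations having a first integral with these properties form a constructible set. If it were not dense in $\Sigma$, some arc in $\Sigma$ starting at $\F$ would avoid it for $t\ne0$.
\end{proof}

\section{A system of residues}\label{S:res}

\subsection{Positions}
Let $\rho_1,\dots,\rho_6$ be non-zero complex numbers with sum zero. A \emph{position} for them is a list of distinct complex numbers $\alpha_1,\dots,\alpha_6$ with
\begin{equation}\label{E:pos}
\sum\rho_i\alpha_i^j=0\qquad(j=1,2,3,4).
\end{equation}
Affine transformations of $\C$ send positions to positions. A position amounts to a form $\sum\rho_i\,d\tau/(\tau-\alpha_i)$ with a single zero on $\Pj^1$, located at infinity. Such forms are studied in general in \cite{GT}. We need only the following.

\begin{lemma}\label{L:pos}
\begin{enumerate}
\item If no proper non-empty subsum of the $\rho_i$ vanishes, then a position exists.
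\item If $\alpha$ is a position for $\rho$ and $\rho'$ is close to $\rho$, then any two positions for $\rho'$ close to $\alpha$ are affinely equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
With $\alpha_6=0$, the four homogeneous equations \eqref{E:pos} have a non-zero solution. If it took at most five distinct values, the Vandermonde determinant would force the sum of the $\rho_i$ over each level set to vanish. This proves (1).

For (2), normalize two of the $\alpha_i$. The Jacobian of \eqref{E:pos} in the other four is a non-zero multiple of a Vandermonde determinant, so the implicit function theorem applies.
\end{proof}

\subsection{A non-linear relation}
For a triple $A=(a_1,a_2,a_3)$ of non-zero complex numbers with sum zero, set
\[
e(A)=a_1a_2a_3,\qquad s(A)=a_1^2+a_2^2+a_3^2,\qquad \alpha(A)=(a_3-a_2,\,a_1-a_3,\,a_2-a_1).
\]
The entries $\alpha_i$ of $\alpha(A)$ are distinct, since their differences are $\pm3a_i$. They are the roots of a cubic $\tau^3-\frac32s(A)\tau+\text{const}$. Direct computation for $j\le2$, and the cubic for $j=3,4$, give
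\begin{equation}\label{E:mom}
\Big(\sum_i a_i\alpha_i^j\Big)_{j=0,\dots,4}=\Big(0,\ 0,\ -9e(A),\ 0,\ -\tfrac{27}2e(A)s(A)\Big).
\end{equation}
Let $B$ be a second such triple. A position $\beta$ for the six numbers $(A,B)$ is \emph{balanced} if $a_1\beta_1+a_2\beta_2+a_3\beta_3=0$. This condition is invariant under affine transformations.

\begin{lemma}\label{L:bal}
\begin{enumerate}
\item If the entries of $A$ are distinct, then $(\alpha(A),-\alpha(A))$ is a balanced position for $(A,-A)$.
\item If $(A,B)$ has a balanced position, then
\begin{equation}\label{E:rel}
\frac{s(A)}{e(A)}+\frac{s(B)}{e(B)}=0 .
\end{equation}
\item If \eqref{E:rel} holds and $B$ is not a permutation of $-A$, then $(A,B)$ has a position equal to $\alpha(A)$ on $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the equations \eqref{E:pos} follow from \eqref{E:mom}. The six points are distinct because the $\alpha_i$ are distinct, non-zero, and have sum zero.

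A balanced position restricts to an affine image of $\alpha(A)$ on $A$, and to an affine image of $\alpha(B)$ on $B$. Normalize it to $(\alpha(A),\kappa\alpha(B)+\kappa')$ with $\kappa\ne0$. By \eqref{E:mom}, the equations \eqref{E:pos} become
\[
e(A)+\kappa^2e(B)=0,\qquad\kappa'=0,\qquad s(A)=\kappa^2s(B).
\]
They are solvable exactly when \eqref{E:rel} holds, which proves (2).

For such a solution, the two triples of points are the roots of monic cubics that differ by a constant. So the triples are disjoint or equal. If they are equal, then \eqref{E:pos} forces $B$ to be a permutation of $-A$. This proves (3).
\end{proof}

Let $r_j$ be defined by \eqref{E:rec}. The map $r_j\mapsto r_{j+1}$ is increasing on the positive reals, fixes $1/2$, and lies below the identity on $(1/2,1)$. So $1/2<r_{j+1}<r_j\le2/3$. Set
\[
A_j=(1,\,r_j,\,-1-r_j),\qquad B_j=(-r_{j+1},\,-2r_{j+1},\,3r_{j+1}).
\]
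For triples of this shape, \eqref{E:rel} is exactly the recursion \eqref{E:rec}.

The sets $A_j$, $-A_j$, and $B_j$ are pairwise disjoint. Indeed, the inequalities above exclude every coincidence except $3r_{j+1}=1+r_j$, which would force $r_j\in\{1/2,2\}$.

\begin{lemma}\label{L:height}
For $j\ge1$, the denominator $q_j$ of $r_j$ is at least $2^{2^j}$.
\end{lemma}
\begin{proof}
If $r_j=p/q$ in lowest terms, then $p^2+pq+q^2$ is prime to $p(p+q)$. Hence $q_{j+1}/7\ge(q_j/7)^2$. Finally $r_1=35/57$, so $q_1/7>4$.
\end{proof}

\subsection{Linear relations}
Call a set of six rational numbers \emph{good} if its sum is zero and no proper non-empty subsum vanishes. Let $I=\{\pm1,\dots,\pm N\}$.

\begin{lemma}\label{L:int}
If $N$ is large, then every function $\varphi:I\to\C$ with sum zero on each good subset of $I$ satisfies $\varphi(a)=a\varphi(1)$ for all $a\in I$.
\end{lemma}
\begin{proof}
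Let $\{a,b\}$ and $\{a',b'\}$ be two-element subsets of $I$ with the same sum $\sigma\neq0$. The number of quadruples in $I$ with sum $-\sigma$ is at least a fixed positive multiple of $N^3$. All but $O(N^2)$ of them complete both pairs to good sets. So $\varphi(a)+\varphi(b)=\varphi(a')+\varphi(b')$.

It follows that $\varphi(a+1)-\varphi(a)$ does not depend on $a$, and that $\varphi(1)-\varphi(-1)=\varphi(6)-\varphi(4)$. Thus $\varphi$ is affine. Summing it over one good set shows that its constant term is zero.
\end{proof}

Fix such an $N\ge80$ once and for all. For $K\ge1$, let $T$ consist of the numbers
\[
\pm\tfrac13,\quad \pm1,\quad \pm r_j,\quad \pm2r_j,\quad \pm3r_j,\quad \pm(1+r_j)\qquad(0\le j\le K).
\]
Consider the following triples in $T$, all with sum zero:
\begin{equation}\label{E:triples}
(\tfrac13,\tfrac13,-r_0),\ (\tfrac13,r_0,-1),\ (1,r_j,-1-r_j),\ (r_j,r_j,-2r_j),\ (r_j,2r_j,-3r_j).
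\end{equation}
The \emph{linear blocks} are the good subsets of $I$ together with the sets
\begin{align*}
&\{v,\ 100-v,\ -10,-20,-30,-40\} && (v\in T),\\
&\{100+v,\ 100-v,\ -20,-40,-60,-80\} && (v\in T),\\
&\{v_1,\ 100+v_2,\ 100+v_3,\ -50,-70,-80\} && ((v_1,v_2,v_3)\text{ in \eqref{E:triples}}).
\end{align*}
These sets are good too. Since $0<|v|\le2$ on $T$, a subsum vanishes only if the multiples of $10$ and the elements of $T$ in it cancel separately, and by inspection this does not happen for a proper subsum. There are $O(K)$ linear blocks. Let $S$ be their union.

\begin{lemma}\label{L:linear}
Let $\varphi:S\to\C$ have sum zero on each linear block, with $\varphi(1)=1$. Put $r_j'=\varphi(r_j)$. Then $r_0'=r_0$, and for $j<K$,
\[
\varphi(A_j)=-\varphi(-A_j)=(1,r_j',-1-r_j'),\qquad \varphi(B_j)=r_{j+1}'\cdot(-1,-2,3).
\]
If $r_j'=r_j$ for all $j\le K$, then $\varphi(v)=v$ for all $v\in S$.
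\end{lemma}
\begin{proof}
By Lemma \ref{L:int}, $\varphi$ is the identity on $I$. The first two families of blocks give $\varphi(100+v)=100+\varphi(v)$ and $\varphi(-v)=-\varphi(v)$ for $v\in T$. The third family then shows that $\varphi$ has sum zero on each triple in \eqref{E:triples}. All the assertions follow.
\end{proof}

\section{Foliations with rigid residues}\label{S:fol}

\subsection{Construction}
Let $\mathfrak B$ be an indexed family containing six copies of each linear block, and six copies of each of the sets $A_j\cup(-A_j)$ and $A_j\cup B_j$ for $0\le j<K$. Its members are the \emph{blocks}. We have $|\mathfrak B|\le CK$ for an absolute constant $C$. Single out two copies $a_j,a_j'$ of $A_j\cup(-A_j)$ and one copy $b_j$ of $A_j\cup B_j$.

Choose a position $(\alpha_{v,a})_{v\in a}$ for every block $a$. For linear blocks use Lemma \ref{L:pos}. For the others use parts (1) and (3) of Lemma \ref{L:bal}, so that the position equals $\alpha(A_j)$ on $A_j$.

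Take a general linear form $u_a$ on $\C^{n+1}$ for each block, and put $\ell_{v,a}=u_a-\alpha_{v,a}x_0$. For $v\in S$ define the homogeneous polynomial
\begin{equation}\label{E:h}
h_v=\Big(\prod_{a\ni v}\ell_{v,a}\Big)\Big(1+\sum_{j\,:\,v\in A_j}\frac{x_0^3}{\ell_{v,a_j}\,\ell_{v,a_j'}\,\ell_{v,b_j}}\Big).
\end{equation}
It has degree at least six.

To reach every large degree we allow two further operations, each time with a new general linear form $u$. The first multiplies $h_1$ and $h_{-1}$ by $u$. The second multiplies $h_1$ by $u^2$ and $h_{-2}$ by $u$. They increase $\sum\deg h_v$, which is initially $6|\mathfrak B|$, by $2$ and by $3$. So for any $d\ge6|\mathfrak B|$ we can arrange that $\sum\deg h_v=d+6$.

Let $M$ be the least common denominator of $S$. With $g_v$ general, set
\[
\lambda_v=Mv,\qquad f_v=h_v+x_0^5g_v,\qquad \Phi=\prod_{v\in S}f_v^{\lambda_v}.
\]

\begin{prop}\label{P:adm}
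The function $\Phi$ is admissible, $Z=x_0^4$, and $\F$ has degree $d$. The non-Kupka singularities of $\F$ have codimension at least three.
\end{prop}
\begin{proof}
The conditions \eqref{E:lambda} hold because $1\in S$, $|v|\ge1/3$ on $S$, $M\ge57$, and each block has sum zero.

We check that $\prod h_v^{\lambda_v}\equiv1$ modulo $x_0^5$. The two operations do not change this product. By \eqref{E:pos}, we have $\prod_{v\in a}\ell_{v,a}^{\lambda_v}\equiv1$ for each block $a$. The second factors in \eqref{E:h} contribute to the logarithm the sum
\[
\sum_j\frac{x_0^3}{u_{a_j}u_{a_j'}u_{b_j}}\sum_{v\in A_j}\lambda_v\Big(1+\alpha_{v,a_j}x_0\big(u_{a_j}^{-1}+u_{a_j'}^{-1}+u_{b_j}^{-1}\big)\Big)+O(x_0^5),
\]
and the inner sums vanish by \eqref{E:mom}. So Proposition \ref{P:gen} applies with $W=x_0^5$.

It remains to check (H4). The components of $\{P=Z=0\}$ are the linear spaces $\{x_0=u=0\}$, where $u$ is one of the chosen linear forms. Lemma \ref{L:node} applies at their general points, with the following data. Here $\epsilon,\epsilon'$ are general constants.
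\begin{center}
\begin{tabular}{l|c|c|c|c}
Origin of $u$ & Weights of $x_0,u$ & Initial forms & $\wt (P)$ & $\wt (Z)$\\ \hline
block $a$ & $1,1$ & $\ell_{v,a}\ (v\in a)$ & $6$ & $4$\\
first operation & $1,5$ & $u+\epsilon x_0^5,\ u+\epsilon'x_0^5$ & $10$ & $4$\\
second operation & $2,5$ & $u^2+\epsilon x_0^5,\ u$ & $15$ & $8$
\end{tabular}
\end{center}
Nodes are Kupka points, so the last assertion also follows.
\end{proof}

\subsection{The zero divisor of a deformation}
Consider a deformation as in Theorem \ref{T:stab}, with $t$ small, and put $\varphi(v)=\lambda_{v,t}/\lambda_{1,t}$. Then $\varphi(v)$ is close to $v$. By Corollary \ref{C:lin}, $\varphi$ has sum zero on each block, so Lemma \ref{L:linear} applies.

Our aim is to show that $\varphi(v)=v$. For this we may restrict \eqref{E:log} to a general $\Pj^3$, so assume $n=3$. The sets $L_a=\{x_0=u_a=0\}$ are then general lines in a plane.

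\begin{lemma}\label{L:plane}
The polynomial $Z_t$ is the fourth power of a linear form. Near a general point of $L_a$, the polynomials $f_{v,t}$ with $v\in a$ cut out the same curve on the plane $\{Z_t=0\}$.
\end{lemma}
\begin{proof}
Restrict to a plane $\Pi$ varying in a small open set of general planes. Near $p_a=\Pi\cap L_a$ the deformed foliation is given by a vector field $X_t$, and $X_0$ has linear part the identity. So $X_t$ has a unique zero $p_{a,t}$ near $p_a$, with eigenvalues $\mu_1,\mu_2$ close to $1$.

Let $h$ be $Z_t$ or one of the $f_{v,t}$ with $v\in a$. Since $\eta_t$ is closed, $X_t(h)/h$ is holomorphic. Its value at $p_{a,t}$ is close to $4$ in the first case and to $1$ in the second. On the other hand, the initial form of $h$ shows that this value is $i\mu_1+j\mu_2$, where $i,j\ge0$ and $i+j$ is the multiplicity of $h$ at $p_{a,t}$. So this multiplicity is $4$ in the first case and $1$ in the second.

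Using two different blocks, we find that the quartic $Z_t|_\Pi$ has two points of multiplicity four. It is therefore a quadruple line. Letting $\Pi$ vary gives both assertions.
\end{proof}

After a projective transformation close to the identity, we may assume that $Z_t=x_0^4$.

\subsection{The non-linear relation persists}

\begin{prop}\label{P:rigid}
The function $\Phi$ has rigid residues.
\end{prop}
\begin{proof}
Fix $j<K$, and write $a=a_j$, $b=b_j$, and $A=A_j$. Thus $a\cap b=A$. We will produce a balanced position for $(\varphi(A_j),\varphi(B_j))$. By Lemmas \ref{L:bal} and \ref{L:linear}, the numbers $r_j'=\varphi(r_j)$ then satisfy \eqref{E:rec}. Hence $r_j'=r_j$ for all $j$, and $\varphi$ is the identity.

\emph{Coordinates.} Work in a fixed small neighborhood of the point $L_a\cap L_b$, and put $x=x_0$. Let $u$ be the restriction to $\{x=0\}$ of one $f_{v,t}$ with $v\in a\setminus A$. Let $w$ be the restriction of one $f_{v,t}$ with $v\in b\setminus A$. Then $(x,u,w)$ are coordinates. By Lemma \ref{L:plane}, analytic continuation, and continuity in $t$, the restriction of $f_{v,t}$ to $\{x=0\}$ is a unit times
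\[
uw\ \ (v\in A),\qquad u\ \ (v\in a\setminus A),\qquad w\ \ (v\in b\setminus A),\qquad 1\ \ (v\notin a\cup b).
\]

\emph{Power sums.} For $v\in a$ and $w\ne0$, the equation $f_{v,t}=0$ has a unique small solution
\[
u=y_v(x,w)=\sum_{m\ge1}y_{v,m}(w)x^m .
\]
If $v\notin A$, its coefficients are holomorphic at $w=0$.

Fix $w\neq0$. For $u$ in a small annulus and $x$ small, $\eta_t/\lambda_{1,t}$ is the differential of $\sum_{v\in a}\varphi(v)\log(1-y_v/u)$ plus a function holomorphic across $u=0$. The form $\eta_t$ is divisible by $x^4$. Taking the coefficient of $u^{-i}$, we get
\begin{equation}\label{E:power}
\sum_{v\in a}\varphi(v)\,y_v^{\,i}=O(x^5)\qquad(i\ge1).
\end{equation}

\emph{First order.} On a fixed circle around $w=0$, the vector $(y_{v,1}(w))_{v\in a}$ is close to a non-zero multiple of $(\alpha_{v,a})$. By \eqref{E:power} it is a position for $\varphi|_a$. By Lemma \ref{L:pos} its affine class does not depend on $w$.

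So every $y_{v,1}$ is a constant linear combination of $y_{v',1}$ and $y_{v'',1}$, for two fixed elements $v',v''\in a\setminus A$. These two functions are holomorphic at $w=0$, and by continuity in $t$ they differ there. Hence all the $y_{v,1}$ are holomorphic, and $\alpha'_v=y_{v,1}(0)$ is a position in the same affine class.

Lemmas \ref{L:linear} and \ref{L:bal}(1) provide a balanced position for $\varphi|_a$ close to $(\alpha_{v,a})$. By Lemma \ref{L:pos} again, $\alpha'$ is balanced:
\begin{equation}\label{E:bal}
\sum_{v\in A}\varphi(v)=\sum_{v\in A}\varphi(v)\alpha'_v=0 .
\end{equation}
Exchanging the roles of $u$ and $w$, we obtain in the same way a position $\beta'$ for $\varphi|_b$. We must show that $\beta'$ is balanced.

\emph{The first pole.} For $v\in A$, the Morse lemma with parameter $x$ gives
\[
f_{v,t}=\rho_v\,\big(u-\bar y_v(x,w)\big)\big(w-\bar z_v(x,u)\big)+E_v(x).
\]
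Here $\rho_v$ is a unit, $\bar y_v$ and $\bar z_v$ are holomorphic and vanish on $\{x=0\}$, and $E_v(x)$ is the critical value of $f_{v,t}(x,\cdot,\cdot)$.

At $t=0$, formula \eqref{E:h} expresses $f_v$ as a unit times $\ell_{v,a}\ell_{v,b}$ plus a unit times $x^3$. So $E_v$ has order exactly three at $t=0$. By continuity, for small $t$ the integer $m=\min_{v\in A}\ord E_v$ satisfies $1\le m\le3$.

Write $E_v=\rho_v(0)\varepsilon_vx^m+O(x^{m+1})$, so that $\varepsilon=(\varepsilon_v)_{v\in A}$ is non-zero. The coefficients $y_{v,i}$ with $i<m$ are holomorphic at $w=0$, and $y_{v,m}$ has polar part $-\varepsilon_v/w$. Since the $y_{v,1}$ are holomorphic, $m\ge2$.

Now take the polar part of the coefficient of $x^{m+i-1}$ in \eqref{E:power}. Do the same with $u$ and $w$ exchanged, which involves the same numbers $\varepsilon_v$. We obtain
\begin{equation}\label{E:eps}
\sum_{v\in A}\varphi(v)\varepsilon_v(\alpha_v')^{i-1}=\sum_{v\in A}\varphi(v)\varepsilon_v(\beta_v')^{i-1}=0\qquad(1\le i\le5-m).
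\end{equation}

The set $A$ has three elements and the $\alpha'_v$ are distinct. So $m=2$ would give $\varepsilon=0$, and hence $m=3$. By \eqref{E:bal} and \eqref{E:eps}, the vectors $(\varphi(v))_{v\in A}$ and $(\varphi(v)\varepsilon_v)_{v\in A}$ both lie on the line in $\C^3$ annihilating $(1,1,1)$ and $\alpha'|_A$. Thus $\varepsilon_v$ is a non-zero constant independent of $v$. The case $i=2$ of \eqref{E:eps} now reads $\sum_{v\in A}\varphi(v)\beta_v'=0$, as required.
\end{proof}

\section{Proofs of the main results}\label{S:proofs}

Theorem \ref{C} was proved as Theorem \ref{T:stab}.

\subsection{Proof of Theorem \ref{A}}
Let $d\ge6C$ and $K=\lfloor d/(6C)\rfloor$. Then $d\ge 6|\mathfrak B|$ and $K\ge d/(12C)$. By Propositions \ref{P:adm} and \ref{P:rigid}, the function $\Phi$ of Section \ref{S:fol} is admissible, has rigid residues, and defines a foliation of degree $d$.

By Proposition \ref{P:comp}, any component containing this foliation is integrable. By Lemma \ref{L:height}, the general leaf of its general element has degree
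\[
\sum_{v>0}\lambda_v\deg f_v\ \ge\ \lambda_1=M\ \ge\ q_K\ \ge\ 2^{2^K}.
\]
The dimension of $\{\omega=d\omega=0\}$ is upper semi-continuous in $\omega$. So the assertion on Kupka singularities follows from Proposition \ref{P:adm}. \qed

\subsection{Proof of Theorem \ref{B}}
\emph{Lower bound.} Let $l\ge1$ be an integer with $d\ge28l-1$, and put $m=4l-2$. Since $d\ge 7(m+1)+6$, we can write $d=4e+3e'$ with $e,e'>m$.

By the Riemann existence theorem, there is a rational function of degree $3l$ on $\Pj^1$ with $l$ triple poles and one simple critical point over each of $1,\dots,m$. Write it as $R=T_1/T_3^3$, where $T_1,T_3$ are forms in $x_0,x_1$ of degrees $3l$ and $l$. Let $Z$ be the product of the $m$ linear forms defining these critical points.

Take general forms $u,w$ of degrees $e,e'$ on $\C^{n+1}$, and set
\[
W=Z^2,\qquad (h_1,h_2,h_3)=(T_1u^3,\ w^2,\ T_3uw),\qquad(\lambda_1,\lambda_2,\lambda_3)=(2,3,-6).
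\]
Then $\prod h_i^{\lambda_i}=R^2$, so Proposition \ref{P:gen} applies. The zero divisor is defined by $Z$, and the foliation has degree $(4l+4e+3e')-m-2=d$.

Let $\ell$ denote a linear factor of $Z$. Condition (H4) follows from Lemma \ref{L:node}, applied at the general points of the components of $\{P=Z=0\}$ as follows.
\begin{center}
\begin{tabular}{c|c|c|c|c}
Component & Weights & Initial forms & $\wt (P)$ & $\wt (Z)$\\ \hline
$x_0=x_1=0$ & $1,1$ & $T_1,\ 1,\ T_3$ & $4l$ & $4l-2$\\
$\ell=u=0$ & $3,2$ & $u^3+\epsilon\ell^2,\ 1,\ u$ & $8$ & $3$\\
$\ell=w=0$ & $1,1$ & $1,\ w^2+\epsilon\ell^2,\ w$ & $3$ & $1$
\end{tabular}
\end{center}
At the last two kinds of nodes, Corollary \ref{C:lin} gives $3\lambda_{1,t}+\lambda_{3,t}=0$ and $2\lambda_{2,t}+\lambda_{3,t}=0$. So the residues are rigid. The values of $\Phi$ on the zero components are $1^2,\dots,m^2$. Proposition \ref{P:comp} now gives $\nu(d,n)\ge4l$.

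\emph{Upper bound.} Let $\Phi$ be a first integral of degree $\delta$, with irreducible general fiber, of any foliation of degree $d$. Restrict it to a general plane. Comparing the degrees of $d\Phi$ and $\omega$ gives Darboux's formula
\[
\sum_{s\in\Pj^1}\big(\delta-\deg\Phi^{-1}(s)_{\rm red}\big)=2\delta-d-2 .
\]
A non-reduced fiber with irreducible support contributes at least $\delta/2$, so there are at most three such fibers.

In each fiber with reducible support choose two components, with equations $h,h'$, and set $\theta_s=d\log(h^{\deg h'}/h'^{\deg h})$. Then $\theta_s\wedge\omega$ is a section of $\Omega^2_{\Pj^2}(d+2)\simeq\mathcal O_{\Pj^2}(d-1)$.

Suppose that $\sum c_s\theta_s\wedge\omega=0$. The closed form $\sum c_s\theta_s$ is then the pull-back of a form on $\Pj^1$. Its residues on the components of a fiber are proportional to their multiplicities, which forces $c_s=0$ for all $s$. So there are at most $h^0(\mathcal O_{\Pj^2}(d-1))=d(d+1)/2$ fibers with reducible support. \qed

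\subsection{Two open problems}

\begin{problem}
For fixed $n$, is $\log\log\delta(d,n)$ bounded by a polynomial in $d$?
\end{problem}

\begin{problem}
Is $\nu(d,n)$ bounded by a linear function of $d$?
\end{problem}

\begin{thebibliography}{99}
\bibitem{Ar} M.~Artin, \emph{On the solutions of analytic equations}, Invent. Math. 5 (1968).
\bibitem{Ca} O.~Calvo-Andrade, \emph{Irreducible components of the space of holomorphic foliations}, Math. Ann. 299 (1994).
\bibitem{CLP} R.~C.~da Costa, R.~Lizarbe, J.~V.~Pereira, \emph{Codimension one foliations of degree three on projective spaces}, arXiv:2102.10608.
\bibitem{CGM} F.~Cukierman, J.~Gargiulo Acea, C.~Massri, \emph{Stability of logarithmic differential one-forms}, Trans. Amer. Math. Soc. 371 (2019).
\bibitem{CPV} F.~Cukierman, J.~V.~Pereira, I.~Vainsencher, \emph{Stability of foliations induced by rational maps}, Ann. Fac. Sci. Toulouse Math. 18 (2009).
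\bibitem{De} P.~Deligne, \emph{\'Equations diff\'erentielles \`a points singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem{Fr} J.-P.~Fran\c coise, \emph{Successive derivatives of a first return map, application to the study of quadratic vector fields}, Ergodic Theory Dynam. Systems 16 (1996).
\bibitem{GT} Q.~Gendron, G.~Tahar, \emph{Diff\'erentielles ab\'eliennes \`a singularit\'es prescrites}, J. \'Ec. polytech. Math. 8 (2021).
\bibitem{GL} X.~G\'omez-Mont, A.~Lins Neto, \emph{Structural stability of singular holomorphic foliations having a meromorphic first integral}, Topology 30 (1991).
\bibitem{GPS} J.~E.~Goodman, R.~Pollack, B.~Sturmfels, \emph{Coordinate representation of order types requires exponential storage}, Proc. 21st ACM STOC, 1989.
\bibitem{GM} M.~Goresky, R.~MacPherson, \emph{Stratified Morse theory}, Springer, 1988.
\bibitem{HLZ} B.~Huang, K.~Liu, L.~Zhang, \emph{The Poincar\'e problem for rational first integrals}, arXiv:2612.32200.
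\bibitem{Il} Yu.~S.~Ilyashenko, \emph{The origin of limit cycles under perturbation of the equation $dw/dz=-R_z/R_w$, where $R(z,w)$ is a polynomial}, Mat. Sb. 78 (1969).
\bibitem{Ku} I.~Kupka, \emph{The singularities of integrable structurally stable Pfaffian forms}, Proc. Nat. Acad. Sci. U.S.A. 52 (1964).
\bibitem{LN} A.~Lins Neto, \emph{Some examples for the Poincar\'e and Painlev\'e problems}, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).
\end{thebibliography}

\end{document}
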